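\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The corona problem in the ball for algebraic and definable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the corona theorem holds in the unit ball of $\C^n$ whenever all but one of the data are algebraic or, more generally, definable in an o-minimal structure. The remaining function may be any bounded holomorphic function, and the bounds are uniform over algebraic data of a given degree.
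\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\B$ be the open unit ball of $\C^n$, $n\geq 2$, and let $f=(f_1,\dots,f_m)$, $m \geq 2$, be a holomorphic map on $\B$ that satisfies
\begin{equation}\label{data}
0<\delta\ \leq\ \max_j |f_j(z)|\ \leq\ |f(z)|\ \leq\ 1,\qquad z\in\B .
\end{equation}
The corona problem asks for a bounded holomorphic map $g=(g_1,\dots,g_m)$ with
\begin{equation}\label{bezout}
f\cdot g\ :=\ f_1g_1+\dots+f_mg_m\ =\ 1 .
\end{equation}

In the disk there is always such a $g$, by L.~Carleson's theorem \cite{car}. In the ball, where the question is Problem 19.3.7 of \cite{rud}, there are solutions in $H^p$ for $p<\infty$ and in BMOA (see \cite{var}, \cite{ama}, \cite{ac}). However, a recent preprint of W.~Pan, Z.~Wang and J.~Yu \cite{pwy} constructs a pair $f_1,f_2$ for which no solution is bounded.\footnote{An affirmative answer has also been claimed, for instance in \cite{pat}; this is incompatible with \cite{pwy}. Our proofs use neither preprint.} One would like to know for which data the corona theorem survives, and in particular whether it can fail for rational, algebraic or other explicitly given functions.

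The positive result closest to ours is G.~McDonald's cluster value theorem \cite{mcd}. It says that (\ref{bezout}) has a bounded solution if $f_2,\dots,f_m$ lie in the ball algebra $A(\B)$, with no restriction on $f_1$. \c{S}.~Costea, E.~Sawyer and B.~Wick \cite{csw} solved the problem when all the data are multipliers of the Drury--Arveson space, and S.~Krantz \cite{kra} considered two functions under an additional geometric hypothesis. A bounded rational function need not be in $A(\B)$. For example,
$$
\frac{z_n^2}{1-z_1^2-\dots-z_{n-1}^2}
$$
has modulus less than $1$ in $\B$, and its cluster set at every real unit vector with last coordinate $0$ is the whole closed disk. As far as we know, the corona problem in the ball has not previously been settled even for rational data.

We shall prove that \emph{(\ref{bezout}) has a bounded solution whenever $f_2,\dots,f_m$ are algebraic}, with a bound that depends only on $n$, $m$, $\delta$ and the degrees (Corollary~\ref{coralg}). More generally, \emph{a bounded solution exists whenever $f_2,\dots,f_m$ are uniform limits of bounded holomorphic functions definable in one o-minimal structure} (Theorem~\ref{thmmain}). In both statements $f_1$ is arbitrary. The second one contains McDonald's theorem, and by the example in \cite{pwy} one cannot allow two arbitrary functions.

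\bigskip
We first collect the facts that will be used. Write $S$ for the unit sphere, and
$$
\rho(z,w)=|1-\la z,w\ra|,\qquad z,w\in\cB .
$$
This function is $1$-Lipschitz in each variable, and
$\rho(z,w)\geq \max\left(1-|z|,\ \tfrac12|z-w|^2\right)$.
Its square root obeys the triangle inequality on $\cB$. For $\xi\in S$ and $0<t\leq2$, the cap $\{\eta\in S:\rho(\xi,\eta)<t\}$ has surface measure comparable to $t^n$ \cite[5.1.2, 5.1.4]{rud}.

For $a\in\B$, let $\varphi_a$ be the involutive automorphism of $\B$ that exchanges $a$ and $0$, with $\varphi_0(z)=-z$. It is holomorphic near $\cB$, and every automorphism of $\B$ is $U\varphi_a$ for some $a$ and some unitary $U$. Put
$$
k_a(z)\ =\ \frac{1-|a|^2}{1-\la z,a\ra}\ =\ 1-\la\varphi_a(z),a\ra .
$$
Then $|k_a|\leq2$ on $\cB$, and
\begin{equation}\label{mobius}
\rho(\varphi_a(z),\varphi_a(x))\ =\ \frac{(1-|a|^2)\,\rho(z,x)}{\rho(z,a)\,\rho(x,a)} ;
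\end{equation}
see \cite[Section 2.2]{rud}.

Two classical theorems about the ball are needed. For the first, see \cite[Section 2.2]{hl}.

\begin{theorem}\label{thmdbar}
Let $1\leq q\leq n$, and let $\omega$ be a $(0,q)$-form, continuous on $\cB$, with $\dbar\omega=0$ in $\B$ in the sense of distributions. Then $\omega=\dbar v$ for a $(0,q-1)$-form $v$ that is continuous on $\cB$ and has $\|v\|_\infty\leq C_n\|\omega\|_\infty$.
\end{theorem}

A compact set $Z\subset S$ is an \emph{interpolation set} if every continuous function on $Z$ is the restriction of a function in $A(\B)$. A $C^1$ submanifold of $S$ is \emph{complex-tangential} if $\la v,\xi\ra=0$ whenever $v$ is tangent to it at $\xi$.

\begin{theorem}\label{thmint}
A compact subset of $S$ that is a finite union of points and complex-tangential $C^1$ submanifolds is an interpolation set.
\end{theorem}

Indeed, by \cite[10.5.4]{rud} such a set is a countable union of compact interpolation sets. By \cite[10.1.2]{rud}, a compact set is an interpolation set exactly when it is null for the total variation of every measure on $S$ that annihilates $A(\B)$.

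\bigskip
An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^d$, called \emph{definable} sets, with the following properties. It contains the semialgebraic sets; it is closed under finite unions, complements, products and coordinate projections; and each definable subset of $\R$ is a finite union of points and intervals. A map is definable if its graph is, and a family of maps $F_t$ is definable if $(t,z)\mapsto F_t(z)$ is. We identify $\C$ with $\R^2$.

The semialgebraic sets themselves form an o-minimal structure. A much larger one is $\R_{\rm an,exp}$, in which, for instance, the bounded function
$$
\frac{(1-z_1)^\alpha}{(1-z_1)^\alpha+(1-z_1^2-z_2^2)^\alpha}
$$
is definable for every real $\alpha\in(0,\frac12)$.

\emph{One o-minimal structure is fixed for the rest of the paper.} Any set described by a first-order formula in definable sets is definable. We shall also use the following standard facts; see \cite[Chapters 3, 6, 7]{vdd} and \cite{dm}.
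\begin{itemize}
\item \emph{Monotonicity.} A definable function of one real variable has one-sided limits in $[-\infty,\infty]$.
\item \emph{Cell decomposition.} Given $p$ and finitely many definable sets and functions, there is a finite cylindrical decomposition into $C^p$ cells that partitions each of the sets, with each function $C^p$ on the cells in its domain. In particular, the sets in a definable family have a bounded number of components.
\item \emph{Definable choice.} A definable family of non-empty sets has a definable selection.
\end{itemize}
A proof of the next result, which is originally a consequence of work of D.~Marker and C.~Steinhorn, is in \cite{ls}.

\begin{theorem}\label{thmhaus}
Consider a definable family of non-empty compact subsets of a bounded set in $\R^d$. Every Hausdorff limit of a sequence from the family is definable.
\end{theorem}

\bigskip
The plan is to attach to $F=(f_2,\dots,f_m)$ a function $\tau_F$ that measures the scale on which $F$ is nearly constant. In Section~\ref{secdiv} we use the Koszul complex, as L.~H\"ormander did in \cite{hor}, to divide any function that is dominated by $\tau_F^n$.

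In Section~\ref{secthin} we write $1$ as a sum of multiples of such functions, each taken in its own M\"obius coordinates. This is possible provided the zero set of every limit of the rescaled functions $\tau_F$ is an interpolation set. The construction borrows from P.~Jones \cite{jon} the idea of exponentiating a sum of kernels over all smaller scales. Sums of peaking functions over a net in the sphere are familiar from the work of M.~Hakim and N.~Sibony \cite{hs} and E.~L{\o}w \cite{low}.

In Section~\ref{secdef} we verify the condition on the limits for definable maps. The tool is the almost analytic disk that A.~Nagel and W.~Rudin \cite{nr} attached to a curve that is not complex-tangential. The corona theorems are deduced in Section~\ref{seccor}.

\section{Division at One Scale}\label{secdiv}

In this section and the next two, $0<\vare<1$ and $M\geq1$ are fixed. Let $\OO$ be the set of $\C^\ell$-valued maps $F$ that are holomorphic near $\cB$ and have $|F|\leq1$ on $\cB$. Call $(x,y)\in\cB\times\cB$ a \emph{jump} of $F$ if $|F(x)-F(y)|\geq\vare$. For $z\in\cB$ define
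\begin{equation}\label{tau}
\tau_F(z)\ =\ \min\Big(1,\ \inf_{(x,y)\ \text{a jump of}\ F}\ \max\big(\rho(z,x),\rho(z,y)\big)\Big),
\end{equation}
where the infimum of the empty set is $\infty$.

\begin{lemma}\label{lemtau}
Let $F\in\OO$ and $\tau=\tau_F$, and let $z,w\in\cB$.
\begin{enumerate}
\item[(i)] The function $\tau$ is strictly positive and $1$-Lipschitz, and $1-|z|\leq\tau(z)\leq1$.
\item[(ii)] $\tau(z)\leq2\tau(w)+2\rho(z,w)$.
\item[(iii)] If $|z-w|\leq\vare\tau(w)/10$, then $|F(z)-F(w)|<\vare$.
\item[(iv)] If $a\in\B$ and $r=1-|a|^2$, then
$$
\frac{|k_a(z)|^2}{8}\,\min\Big(1,\frac{\tau(z)}{r}\Big)\ \leq\ \tau_{F\circ\varphi_a}(\varphi_a(z))\ \leq\ \frac{4\tau(z)}{r}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau(z)$ were $0$, there would be jumps converging to $(z,z)$, contrary to the continuity of $F$. The rest of (i), and (ii), follow at once from the properties of $\rho$.

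For (iii), suppose first that $1-|w|\geq\tau(w)/4$. The segment from $w$ to $z$ then stays at distance at least $\tau(w)/8$ from $S$. Cauchy's estimate
\begin{equation}\label{cauchy}
\|F'(x)\|\ \leq\ \frac1{1-|x|}
\end{equation}
gives $|F(z)-F(w)|\leq 8\vare/10$. If instead $1-|w|<\tau(w)/4$, then $\rho(w,w)<\tau(w)/2$ and $\rho(w,z)<\tau(w)$. So $(w,z)$ is not a jump.

For (iv), note that $\varphi_a$ carries the jumps of $F$ onto those of $F\circ\varphi_a$. Since $\rho(\cdot,a)\geq r/2$, formula (\ref{mobius}) gives
$$
\rho(\varphi_a(z),\varphi_a(x))\ \leq\ \frac{4\rho(z,x)}{r}.
$$
This proves the upper bound when $\tau(z)<1$, and the bound is trivial when $\tau(z)=1$. In the other direction, $\rho(x,a)\leq4\max(\rho(z,x),\rho(z,a))$ and $\rho(z,a)=r/|k_a(z)|$, so
\begin{align*}
\rho(\varphi_a(z),\varphi_a(x))\ &\geq\ \frac{|k_a(z)|}{4}\min\Big(1,\frac{|k_a(z)|\,\rho(z,x)}{r}\Big)\\
&\geq\ \frac{|k_a(z)|^2}{8}\min\Big(1,\frac{\rho(z,x)}{r}\Big).
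\end{align*}
The last expression is less than $1$, and the lower bound follows.
\end{proof}

Let $F\in\OO$, and let $f\in A(\B)^m$ have $|f|\leq1$. We shall call the pair $(f,F)$ \emph{admissible} if, for each $c\in\C^\ell$, there is a map $g^c$, holomorphic in a neighborhood of
$$
W_c\ =\ \{z\in\cB:|F(z)-c|<\vare\},
$$
such that $f\cdot g^c=1$ and $|g^c|\leq M$ on $W_c$. If $(f,F)$ is admissible, then so is $(f\circ\varphi_a,F\circ\varphi_a)$.

\begin{lemma}\label{lemdiv}
Let $(f,F)$ be admissible, and let $Q\in A(\B)$ satisfy $|Q|\leq\tau_F^n$. Then $Q=f\cdot g$ for some $g\in A(\B)^m$ with $|g|\leq C$, where $C$ depends only on $n,m,\vare$ and $M$.
\end{lemma}

\begin{proof}
We start with a smooth solution of (\ref{bezout}). The function $t=\vare\tau_F/10$ is $\frac1{10}$-Lipschitz and bounded away from $0$. Choose a maximal set of points $x_i\in\cB$ for which the Euclidean balls $B(x_i,t(x_i)/10)$ are disjoint. This set is finite, and by maximality the balls $B(x_i,t(x_i)/2)$ cover $\cB$.

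If $z\in\cB\cap B(x_i,t(x_i))$, then $|t(z)-t(x_i)|\leq t(x_i)/10$. A comparison of volumes therefore bounds the number of such $i$ in terms of $n$. So there is a smooth partition of unity $\{\chi_i\}$ on $\cB$, with $\chi_i$ supported in $B(x_i,t(x_i))$ and $\sum_i|\nabla\chi_i|\leq C/\tau_F$. By Lemma~\ref{lemtau}(iii), the map
$$
\psi\ =\ \sum_i\chi_i\,g^{F(x_i)}
$$
is well defined and smooth on $\cB$, and
$$
f\cdot\psi=1,\qquad|\psi|\leq M,\qquad|\dbar\psi|\leq C/\tau_F .
$$

Now work in the exterior algebra generated by $d\bar z_1,\dots,d\bar z_n$ and $m$ further symbols $e_1,\dots,e_m$, and identify $\psi$ with $\sum\psi_je_j$. Let $\iota$ be the antiderivation with $\iota e_j=f_j$ and $\iota\,d\bar z_i=0$. Then $\iota^2=0$ and $\iota\dbar=-\dbar\iota$. As $\iota\psi=1$, we also have $\iota\dbar\psi=0$. The forms
$$
u_q\ =\ Q\,\psi\wedge(\dbar\psi)^q,\qquad0\leq q\leq n,
$$
are continuous on $\cB$. They are bounded by a constant $C$, because $|Q|\leq\tau_F^n\leq\tau_F^q$. Moreover,
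$$
\iota u_0=Q,\qquad \dbar u_{q-1}=Q\,(\dbar\psi)^q=\iota u_q\quad(1\leq q\leq n).
$$

By descending induction we construct $\dbar$-closed $(0,q)$-forms $\omega_q$, of degree $q+1$ in the $e_j$, with $\iota\omega_q=\iota u_q$. Take $\omega_n=u_n$. Given $\omega_q$ with $q\geq1$, solve $\dbar v=\omega_q$ coefficient by coefficient using Theorem~\ref{thmdbar}, and put $\omega_{q-1}=u_{q-1}+\iota v$. Then
$$
\dbar\omega_{q-1}=\iota u_q-\iota\omega_q=0,\qquad\iota\omega_{q-1}=\iota u_{q-1}.
$$
Each $\omega_q$ is continuous on $\cB$, with a bound of the required kind. The last one is $\omega_0=\sum g_je_j$, where the $g_j$ are holomorphic and $f\cdot g=Q$.
\end{proof}

\section{Thin Families}\label{secthin}

Let $\F$ be a subset of $\OO$. By Lemma~\ref{lemtau}(i) and the Arzel\`a--Ascoli theorem, the uniform closure $\mathcal T$ of $\{\tau_F:F\in\F\}$ is compact in $C(\cB)$. A function in $\mathcal T$ may have zeros, but only on $S$.

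Say that $\F$ is \emph{invariant} if $F\circ\varphi_a\in\F$ for all $F\in\F$ and $a\in\B$. Say that $\F$ is \emph{thin} if the zero set of every $\tau\in\mathcal T$ is an interpolation set; the empty set counts as one.

\begin{lemma}\label{lemapp}
Let $\F$ be thin, let $N$ be a positive integer, and let $\beta>0$. There are $\theta\in(0,1)$ and $C_1<\infty$ with the following property. For all $F\in\F$ and $a\in\B$ there is $p\in A(\B)$ with $|p|\leq C_1$ and
\begin{equation}\label{approx}
\big|p(w)-(1-\la a,w\ra)^N\big|\ \leq\ \beta
\end{equation}
at every $w\in\cB$ for which $\tau_F(w)\leq\theta$.
\end{lemma}

\begin{proof}
Given $\tau\in\mathcal T$, choose $P_1,\dots,P_n\in A(\B)$ with $P_i(w)=\bar w_i$ on the zero set of $\tau$, and let $p=(1-\sum a_iP_i)^N$. These functions are bounded uniformly in $a$.

The left-hand side of (\ref{approx}) is continuous in $(a,w)\in\cB\times\cB$, and it vanishes when $\tau(w)=0$. So there is $\theta_\tau\in(0,1)$ such that (\ref{approx}) holds for all $a$ whenever $\tau(w)\leq2\theta_\tau$. This proves the assertion, with $\theta_\tau$ in place of $\theta$, for those $F$ that have $\|\tau_F-\tau\|_\infty<\theta_\tau$. Finitely many such neighborhoods cover $\mathcal T$.
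\end{proof}

\begin{theorem}\label{thmthin}
Let $\F$ be thin and invariant. There is a constant $C$, depending only on $\F,n,m,\vare$ and $M$, such that for every admissible pair $(f,F)$ with $F\in\F$ there is $g\in A(\B)^m$ with $f\cdot g=1$ and $|g|\leq C$.
\end{theorem}

\begin{proof}
Fix $F\in\F$ and write $\tau=\tau_F$. No constant in this proof depends on the choice of $F$. The theorem reduces to the following statement, in which $f$ plays no part.

\medskip
{\sc Claim:} {\it There are a finite set $\Lambda\subset\B$ and functions $Q_a,R_a\in A(\B)$, $a\in\Lambda$, such that on $\cB$}
\begin{equation}\label{claim}
\sum_{a\in\Lambda}Q_aR_a=1,\qquad|Q_a\circ\varphi_a|\leq C\,\tau_{F\circ\varphi_a}^n,\qquad\sum_{a\in\Lambda}|R_a|\leq C .
\end{equation}

Granting this, apply Lemma~\ref{lemdiv} to the pair $(f\circ\varphi_a,F\circ\varphi_a)$ and a fixed multiple of $Q_a\circ\varphi_a$, and compose the result with $\varphi_a$. We obtain $g_a\in A(\B)^m$ with $f\cdot g_a=Q_a$ and $|g_a|\leq C$. Then $g=\sum R_ag_a$ is the required solution.

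\medskip
{\sc Proof of Claim.} There are three steps.

\medskip\noindent
(A) \emph{Nets.} For $j\geq1$ let $r_j=2^{-j}$. Let $X_j$ be a maximal subset of
$$
\{\xi\in S:\tau(\xi)\leq2r_j\}
$$
whose distinct points satisfy $\rho(\xi,\xi')\geq r_j$. Put
$$
\Lambda_j\ =\ \{\sqrt{1-r_j}\;\xi\ :\ \xi\in X_j\}.
$$
These sets are finite. They are empty for large $j$, because $\tau$ has a positive minimum.

If $a\in\Lambda_j$ corresponds to $\xi \in X_j$, then $1-|a|^2=r_j$ and $|a-\xi|\leq r_j$. As $\rho(z,a)\geq r_j/2$, it follows that
\begin{equation}\label{kernel}
\frac{r_j}{r_j+\rho(z,\xi)}\ \leq\ |k_a(z)|\ \leq\ \frac{5r_j}{r_j+\rho(z,\xi)} .
\end{equation}

For $z\in\cB$ and $t\geq r_j$, at most $C(t/r_j)^n$ points $\xi\in X_j$ have $\rho(z,\xi)\leq t$. Indeed, the caps $\{\rho(\xi,\cdot)<r_j/4\}$ about these points are disjoint, and they all lie in the cap $\{\rho(\xi_0,\cdot)<7t\}$ about any one of them. Also, by Lemma~\ref{lemtau}(ii), every $\xi\in X_j$ satisfies
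$$
r_j+\rho(z,\xi)\ \geq\ s:=\max(r_j,\tau(z)/4).
$$
Grouping together the points with $2^is\leq r_j+\rho(z,\xi)<2^{i+1}s$, we get
\begin{equation}\label{sum}
\sum_{a\in\Lambda_j}|k_a(z)|^{n+1}\ \leq\ C\sum_{i=0}^\infty\Big(\frac{2^is}{r_j}\Big)^n\Big(\frac{r_j}{2^is}\Big)^{n+1}\ \leq\ C_0\min\Big(1,\frac{r_j}{\tau(z)}\Big),
\end{equation}
where $C_0$ depends only on $n$.

Suppose next that $\tau(z)\leq r_j$. Then $1-|z|\leq r_j$, so $z \neq 0$ and $\eta=z/|z|$ has $\tau(\eta)\leq2r_j$. By maximality, $\rho(\eta,\xi)<r_j$ for some $\xi\in X_j$, and hence $\rho(z,\xi)<2r_j$. Thus (\ref{kernel}) gives
\begin{equation}\label{onebig}
\max_{a\in\Lambda_j}|k_a(z)|\ \geq\ \tfrac13\qquad\text{if }\tau(z)\leq r_j .
\end{equation}

\medskip\noindent
(B) \emph{Functions that are small where $\tau$ is small.} Put
$$
N=3n+1,\qquad b=\tfrac12\,3^{-2N},\qquad\beta=\frac{b}{4^nC_0},
$$
and take $\theta$ and $C_1$ from Lemma~\ref{lemapp}. For $a\in\Lambda_j$, let $p_a$ be the function which that lemma assigns to the map $F\circ\varphi_a\in\F$ and the point $a$. Define
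$$
\Gamma_j\ =\ \frac1b\sum_{a\in\Lambda_j}k_a^N\cdot(p_a\circ\varphi_a).
$$
Since $|k_a|^N\leq4^n|k_a|^{n+1}$, inequality (\ref{sum}) yields
\begin{equation}\label{gammaup}
|\Gamma_j|\ \leq\ C\min(1,r_j/\tau).
\end{equation}

If $\tau(z)\leq\theta r_j/4$, then Lemma~\ref{lemtau}(iv) shows that $\tau_{F\circ\varphi_a}(\varphi_a(z))\leq\theta$ for every $a\in\Lambda_j$. As $1-\la a,\varphi_a(z)\ra=\overline{k_a(z)}$, the number $p_a(\varphi_a(z))$ is then within $\beta$ of $\overline{k_a(z)}^{\,N}$. By (\ref{sum}) and (\ref{onebig}),
$$
b\,\operatorname{Re}\Gamma_j(z)\ \geq\ \sum_{a\in\Lambda_j}\big(|k_a(z)|^{2N}-\beta|k_a(z)|^N\big)\ \geq\ 2b-4^nC_0\beta\ =\ b .
$$
Therefore
\begin{equation}\label{gammalow}
\operatorname{Re}\Gamma_j(z)\ \geq\ 1\qquad\text{if }\tau(z)\leq\theta r_j/4 .
\end{equation}

Now let
$$
V_j\ =\ \exp\Big(-\sum_{i\geq j}\Gamma_i\Big).
$$
The sum has only finitely many non-zero terms, so $V_j\in A(\B)$, and $V_j=1$ for large $j$.

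Fix an integer $i_0$ with $2^{-i_0}\leq\theta/4$. Given $z$, let $\nu\geq0$ be the integer with $2^{-\nu-1}<\tau(z)\leq2^{-\nu}$. For $1\leq i\leq\nu-i_0$ we have $\operatorname{Re}\Gamma_i(z)\geq1$, by (\ref{gammalow}). By (\ref{gammaup}), the sum of $|\Gamma_i(z)|$ over all the remaining $i$ is at most
$$
C\sum_{i>\nu-i_0}\min(1,2^{\nu+1-i})\ =\ C(i_0+2).
$$
So $\operatorname{Re}\sum_{i\geq j}\Gamma_i(z)\geq\max(0,\nu+1-j)-C$, and consequently
\begin{equation}\label{vbound}
|V_j|\ \leq\ C\min(1,\tau/r_j).
\end{equation}

\medskip\noindent
(C) \emph{The decomposition.} Let $E$ be the entire function $E(x)=(e^{(n+1)x}-1)/x$. As $V_{j+1}=V_je^{\Gamma_j}$, we have
$$
1\ =\ V_1^{n+1}+\sum_{j\geq1}\big(V_{j+1}^{n+1}-V_j^{n+1}\big)\ =\ V_1^{n+1}+\sum_{j\geq1}V_j^{n+1}E(\Gamma_j)\,\Gamma_j .
$$
Let $\Lambda$ be the union of the disjoint sets $\{0\},\Lambda_1,\Lambda_2,\dots$. Put $Q_0=V_1^n$ and $R_0=V_1$, and for $a\in\Lambda_j$ put
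$$
Q_a=V_j^n\,k_a^{2n},\qquad R_a=\frac1b\,V_j\,E(\Gamma_j)\,k_a^{n+1}\,(p_a\circ\varphi_a).
$$
The identity above is then the first assertion of (\ref{claim}).

By (\ref{vbound}) and the lower bound in Lemma~\ref{lemtau}(iv), for every $a\in\Lambda$,
$$
|Q_a(z)|\ \leq\ C\Big(|k_a(z)|^2\min\Big(1,\frac{\tau(z)}{1-|a|^2}\Big)\Big)^n\ \leq\ C\,\tau_{F\circ\varphi_a}(\varphi_a(z))^n .
$$
This is the second assertion.

Finally, the functions $E(\Gamma_j)$ are uniformly bounded by (\ref{gammaup}). So (\ref{sum}) and (\ref{vbound}) give
$$
\sum_{a\in\Lambda}|R_a|\ \leq\ C+C\sum_{j\geq1}\min\Big(\frac{\tau}{r_j},\frac{r_j}{\tau}\Big)\ \leq\ C ,
$$
which is the third.
\end{proof}

\section{Definable Families}\label{secdef}

In this section a \emph{rectangle} is a set $J\times(0,u_0)$, where $J$ is a non-empty bounded open interval and $u_0>0$. Its points are written $(s,u)$. The following lemma is of a standard type, and we include a proof.

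\begin{lemma}\label{lemrect}
Let $h$ be a bounded definable map from a rectangle to $\R^d$. There is a smaller rectangle on which $h$ is $C^3$ and $\partial_sh$, $\partial_s^2h$, $\partial_s^3h$ are bounded.
\end{lemma}

\begin{proof}
Take any cell decomposition that partitions the rectangle. For all but finitely many $s$, the points $(s,u)$ with $u$ small lie in a cell of the form
$$
\{(s,u):s\in J,\ 0<u<\lambda(s)\},
$$
where $J$ is an open interval and $\lambda$ is positive and continuous. Such a cell contains a rectangle. This has two consequences. First, we may assume that $h$ is $C^3$. Second, if a definable set $Y$ contains an initial segment $\{s\}\times(0,u_s)$ for infinitely many $s$, then $Y$ contains a rectangle.

It is enough to bound $\partial_sh$ on a smaller rectangle when $h$ is real-valued, bounded, definable and $C^1$. That result can then be applied in turn to each coordinate and its derivatives.

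The number of components of $\{s:\partial_sh(s,u)\neq0\}$ is bounded independently of $u$. Hence
$$
\sup_u\int|\partial_sh(s,u)|\,ds\ <\ \infty .
$$
The limit $L(s)=\lim_{u\to0}|\partial_sh(s,u)|$ exists in $[0,\infty]$, and by Fatou's lemma it is finite almost everywhere. So there is a $K$ with $L(s)<K$ for infinitely many $s$. The set $Y=\{|\partial_sh|<K\}$ therefore contains a rectangle.
\end{proof}

\begin{theorem}\label{thmdef}
Let $\F=\{F_t\}\subset\OO$, and suppose that the restrictions of the $F_t$ to $\cB$ form a definable family. Then $\F$ is thin.
\end{theorem}

\begin{proof}
By (\ref{tau}), the functions $\tau_t=\tau_{F_t}$ form a definable family. Let $\tau$ be a uniform limit of a sequence of them. Its graph is the Hausdorff limit of their graphs, so $\tau$ is definable by Theorem~\ref{thmhaus}. Its zero set $Z\subset S$ is thus a finite union of $C^1$ cells. By Theorem~\ref{thmint}, we need only show that each cell of positive dimension is complex-tangential.

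Suppose that one of them has a tangent vector $v$ at a point $\xi$ with $\la v,\xi\ra\neq0$. This number is purely imaginary, since $v$ is tangent to $S$. The cell is the image of an open set in some $\R^d$ under a definable $C^1$ embedding. Restricting the embedding to a short, suitably oriented segment, we get a definable $C^1$ curve $\gamma:I\to Z$ and a number $\kappa>0$ with
\begin{equation}\label{transverse}
\operatorname{Im}\la\gamma'(s),\gamma(s)\ra\ \geq\ 2\kappa,\qquad s\in I .
\end{equation}

By definable choice there is a definable map $t(u)$, $0<u<1$, with $\|\tau_{t(u)}-\tau\|_\infty<u$. Then $\tau_{t(u)}(\gamma(s))<u<1$. By (\ref{tau}) and definable choice again, there are definable maps $x,y:I\times(0,1)\to\cB$ such that
$$
\rho(\gamma(s),x(s,u))<u,\qquad\rho(\gamma(s),y(s,u))<u,
$$
and such that
$$
D(s,u)\ :=\ F_{t(u)}(x(s,u))-F_{t(u)}(y(s,u))
$$
has $|D|\geq\vare$. Both $x(\cdot,u)$ and $y(\cdot,u)$ tend uniformly to $\gamma$ as $u\to0$.

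Apply Lemma~\ref{lemrect} to $(x,y,D)$, and then the theorems of Arzel\`a--Ascoli and Montel. We obtain an open interval $J$ and a sequence $u_l\to0$ with these three properties:
\begin{itemize}
\item $x_l=x(\cdot,u_l)$ and $y_l=y(\cdot,u_l)$ converge to $\gamma$ in $C^2(\overline J)$;
\item $D(\cdot,u_l)$ converges uniformly on $J$ to a continuous map $D_0$, which has $|D_0|\geq\vare$;
\item $G_l=F_{t(u_l)}$ converges, uniformly on compact subsets of $\B$, to a holomorphic map $G$.
\end{itemize}
We shall reach a contradiction by showing that $D_0=0$.

After discarding finitely many $l$, we have $\operatorname{Im}\la x_l',x_l\ra\geq\kappa$ and $|x_l'|,|x_l''|\leq K$ on $J$, for some $K$. The same holds for $y_l$. For $s\in J$ and $0\leq\sigma\leq\sigma_0:=\kappa/K^2$, put
$$
X_l(s,\sigma)=x_l(s)+i\sigma x_l'(s),\qquad X(s,\sigma)=\gamma(s)+i\sigma\gamma'(s).
$$
Then
\begin{equation}\label{inside}
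|X_l|^2\ =\ |x_l|^2-2\sigma\operatorname{Im}\la x_l',x_l\ra+\sigma^2|x_l'|^2\ \leq\ 1-\kappa\sigma .
\end{equation}
So $G_l\circ X_l$ is defined, and it is $C^1$ up to $\sigma=0$.

Let $\mathcal L=\partial_s+i\partial_\sigma$. We have $\mathcal LX_l=i\sigma x_l''$, and $1-|X_l|\geq\kappa\sigma/2$ by (\ref{inside}). Because $G_l$ is holomorphic, (\ref{cauchy}) gives
\begin{equation}\label{almost}
|\mathcal L(G_l\circ X_l)|\ =\ |G_l'(X_l)\,(i\sigma x_l'')|\ \leq\ \frac{2K}{\kappa}.
\end{equation}
For any smooth $\chi$ with compact support in $J\times(-\sigma_0,\sigma_0)$,
$$
\int_J\chi(s,0)\,G_l(x_l(s))\,ds\ =\ i\int_0^{\sigma_0}\!\!\int_J\mathcal L\big(\chi\cdot(G_l\circ X_l)\big)\,ds\,d\sigma .
$$
By (\ref{almost}), the integrands on the right are uniformly bounded. By (\ref{inside}) and the convergence of $x_l$ in $C^2$, they converge at each point with $\sigma>0$. Hence
$$
\lim_{l\to\infty}\int_J\chi(s,0)\,G_l(x_l(s))\,ds\ =\ i\int_0^{\sigma_0}\!\!\int_J\mathcal L\big(\chi\cdot(G\circ X)\big)\,ds\,d\sigma .
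$$
The right-hand side involves only $\chi$, $G$ and $\gamma$, so we get the same limit with $y_l$ in place of $x_l$. Subtracting, we find that $\int_J\chi(s,0)D_0(s)\,ds=0$ for every $\chi$. Thus $D_0=0$.
\end{proof}

\section{Corona Theorems}\label{seccor}

From now on the functions are given only on the open ball. Our first result says that (\ref{bezout}) can be solved globally as soon as it can be solved over small pieces of the range of a definable holomorphic map. No definability is required of $f$.

\begin{theorem}\label{thmlocal}
Let $\{F_t\}$ be a definable family of holomorphic maps from $\B$ to $\C^\ell$ with $|F_t|\leq1$. Given $m$, $\vare\in(0,1)$ and $M\geq1$, there is a constant $C$ with the following property.

Let $f:\B\to\C^m$ be holomorphic, with $|f|\leq1$. Suppose there is a $t$ such that, on each of the sets
$$
\{z\in\B:|F_t(z)-c|<\vare\},\qquad c\in\C^\ell,
$$
equation (\ref{bezout}) has a holomorphic solution bounded by $M$. Then it has a holomorphic solution on $\B$ bounded by $C$.
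\end{theorem}

\begin{proof}
Let $\F$ consist of all the maps
$$
z\ \mapsto\ F_t(rU\varphi_a(z)),\qquad0<r<1,\quad U\text{ unitary},\quad a\in\B,
$$
as $t$ varies. This is an invariant subset of $\OO$. It is a definable family, since $(r,U,a,z)\mapsto rU\varphi_a(z)$ is semialgebraic. By Theorem~\ref{thmdef}, it is thin.

For $0<r<1$, the maps $f(rz)$ and $F_t(rz)$ form an admissible pair, and the second belongs to $\F$. Theorem~\ref{thmthin} gives $g_r\in A(\B)^m$ with $f(rz)\cdot g_r(z)=1$ and $|g_r|\leq C$, where $C$ is independent of $r$, $t$ and $f$. Let $r$ tend to $1$ and use Montel's theorem.
\end{proof}

Call a function \emph{tame} if it is a uniform limit on $\B$ of bounded holomorphic definable functions. The tame functions form a closed subalgebra of $H^\infty(\B)$, which contains $A(\B)$ because polynomials are definable. When $f_2,\dots,f_m$ lie in $A(\B)$, the next theorem is McDonald's \cite{mcd}.

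\begin{theorem}\label{thmmain}
Let $f_1\in H^\infty(\B)$, let $f_2,\dots,f_m$ be tame, and suppose that
$$
\inf_{z\in\B}\ \sum_{j=1}^m|f_j(z)|\ >\ 0 .
$$
Then there are $g_1,\dots,g_m\in H^\infty(\B)$ with $f_1g_1+\dots+f_mg_m=1$.
\end{theorem}

\begin{proof}
After multiplying by a constant, we may assume (\ref{data}). Choose a definable holomorphic map $F:\B\to\C^{m-1}$ with
$$
|F|\leq1,\qquad|F-(f_2,\dots,f_m)|\leq\delta/8 .
$$
(Take a closer approximation, and multiply it by a constant slightly less than $1$.)

Let $c=(c_2,\dots,c_m)\in\C^{m-1}$. On the set $W=\{|F-c|<\delta/8\}$ we have $|f_j-c_j|<\delta/4$ for $j\geq2$. If $|c_j|\geq\delta/2$ for some $j\geq2$, then $|f_j|>\delta/4$ throughout $W$. Otherwise $|f_j|<3\delta/4$ on $W$ for all $j\geq2$, and then $|f_1|\geq\delta$ throughout $W$.

In either case one of the $f_j$ has a holomorphic reciprocal on $W$ that is bounded by $4/\delta$. So Theorem~\ref{thmlocal} applies to the family consisting of $F$ alone, with $\vare=\delta/8$ and $M=4/\delta$.
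\end{proof}

A holomorphic function $h$ on $\B$ is \emph{algebraic of degree at most $d$} if $P(z,h(z))\equiv0$ for some non-zero polynomial $P$ of total degree at most $d$.

\begin{cor}\label{coralg}
Let $f$ satisfy (\ref{data}), and suppose that $f_2,\dots,f_m$ are algebraic of degree at most $d$. Then (\ref{bezout}) has a holomorphic solution with $|g|\leq C(n,m,d,\delta)$.
\end{cor}

\begin{proof}
It suffices to show that the holomorphic algebraic functions on $\B$ of degree at most $d$ form a semialgebraic family. For then the $(m-1)$-tuples $F$ of such functions with $|F|\leq1$ form one too. We can take $F=(f_2,\dots,f_m)$ in the preceding proof, and apply Theorem~\ref{thmlocal} to this whole family.

Let $V$ be the set of triples $(P,z,w)$, where $P\neq0$ has degree at most $d$, $z\in\B$, and $P(z,w)=0$. Take a semialgebraic cell decomposition that partitions $V$, with the real coordinates of $P$, $z$, $w$ taken in that order. For fixed $P$, the slices of the cells form a cell decomposition of $(z,w)$-space.

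Suppose $P(z,h(z))\equiv0$. Then $\B$ is a union of projected cells; let $\Omega$ be an open one. Since $P(z,\cdot)\not\equiv0$ for a dense set of $z$, each cell of the slice of $V$ that lies over $\Omega$ is the graph of a continuous function on $\Omega$. There are finitely many of these graphs, they are disjoint, and $\Omega$ is connected. So one of them is the graph of $h|_\Omega$.

The open cells are dense in $\B$. Hence the graph of $h$ is the closure in $\B\times\C$ of the slice at $P$ of some union $\Sigma$ of cells. There are only finitely many possible $\Sigma$. For each of them, the condition that this closure be the graph of a holomorphic function on $\B$ is a first-order condition on $P$. So our functions form a finite union of semialgebraic families, which is again a semialgebraic family.
\end{proof}

In terms of the maximal ideal space, Theorem~\ref{thmmain} is a cluster value theorem in which the coordinate functions are replaced by arbitrary tame functions.

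\begin{cor}
Let $\Phi$ be a non-zero multiplicative linear functional on $H^\infty(\B)$. Let $f_1\in H^\infty(\B)$, and let $f_2,\dots,f_m$ be tame. Then there is a sequence $(z_l)$ in $\B$ with $f_j(z_l)\to\Phi(f_j)$ for every $j$.
\end{cor}

\begin{proof}
If not, the functions $f_j-\Phi(f_j)$ satisfy the hypotheses of Theorem~\ref{thmmain}. So $1$ lies in the ideal they generate. But that ideal is contained in the kernel of $\Phi$.
\end{proof}

\bigskip
Because of the compactness argument in Lemma~\ref{lemapp}, our proof gives no explicit value for the constant in Corollary~\ref{coralg}. Nor does it show that the solutions can be taken to be algebraic when all the data are.

The proof also relies on the geometry of the ball. In the polydisk, the discontinuities of a bounded definable holomorphic function can fill a disk in the boundary, and the closure of such a disk is not an interpolation set. We expect the conclusion to hold there nonetheless.

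\begin{conjecture}
Theorem~\ref{thmmain} remains true when the ball is replaced by the polydisk.
\end{conjecture}

\end{document}
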